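# Limit pretrees of free group automorphisms: boundary maps, convergence actions and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mutanguha associated to each automorphism of a free group $F$ a limit pretree that detects exponential growth. We prove that its completion is a continuous equivariant quotient of $\partial F$, describe the fibres, and deduce that $F$ acts on it as a convergence group. We classify all pretrees satisfying the conclusion of his theorem: exactly one has dense branch points, and the others are its Denjoy blow-ups. For atoroidal automorphisms we identify the completion with Field's dendrite. We also give an automorphism none of whose limit pretrees has an invariant $\mathbb R$-tree metric.

## 1. Introduction

Let $F$ be a free group of finite rank at least 2 and let $\phi\in\operatorname{Aut}(F)$. Put
$$G=\langle F,t\mid txt^{-1}=\phi(x)\rangle .$$
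Let $\chi\colon G\to\mathbb Z$ have kernel $F$ and $\chi(t)=1$, and put $G^+=\{g:\chi(g)>0\}$. The group $G$ acts on $F$ by conjugation, and hence on $\partial F$. Fix a $[\phi]$-invariant proper free factor system $\mathcal G$, possibly empty.

### Known results

**Theorem** (Mutanguha [M1, Theorem III.3]). *There are a minimal rigid $F$-action with trivial arc stabilizers on a real pretree $T$, and a $\phi$-equivariant $F$-expanding automorphism $f$ of $T$, such that an element of $F$ is loxodromic if and only if it grows exponentially relative to $\mathcal G$.*

Any such $T$ is called a *limit pretree*. It carries a $G$-action with $t$ acting as $f$. The introduction and epilogue of [M1] raise four problems.

1. Can the theorem be strengthened to give a continuous equivariant surjection from $\partial F$ to the completion $\widehat T$, and hence a convergence action?
2. Are all limit pretrees of $\phi$ equivariantly isomorphic?
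3. For atoroidal $\phi$, is Field's dendrite [Fi] the completion of a limit pretree?
4. Can $T$ always be an $\mathbb R$-tree with isometric $F$-action, if $f$ is not required to be a dilation?

The sequel [M2] proves that the pretree *produced by the construction* in [M1] is independent of choices; this is applied in [DGGMU]. The sequel also classifies very small $\mathbb R$-trees with an expanding homothety, extending the irreducible case [BFH]. Boundary maps were constructed for very small *isometric* actions with dense orbits by Levitt–Lustig [LL1], and proved continuous by Coulbois–Hilion–Lustig [CHL]. Problem 3 has a positive answer for fully irreducible automorphisms, by Kapovich–Lustig [KL] and [CHL]. To my knowledge, all four problems were open in general.

### New results

Call a real pretree *reduced* if every nondegenerate interval contains a branch point.

A point $\omega\in\partial F$ is an *attractor* of $\gamma\in G^+$ if its *basin*
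$$B(\gamma,\omega)=\{\xi\in\partial F:\gamma^k\xi\to\omega\}$$
is a neighbourhood of $\omega$. The attractor and its basin are *essential* if $\omega\notin\partial K$ for every finitely generated $K\le F$ consisting of elliptic elements. For a limit pretree, "elliptic" means "polynomially growing relative to $\mathcal G$", so this notion depends only on $\phi$ and $\mathcal G$.

**Theorem A.** *Let $\phi$ be exponentially growing relative to $\mathcal G$, and let $T_\phi$ be the limit pretree constructed in [M1].*

1. *There is a unique continuous $F$-equivariant map $Q\colon\partial F\to\widehat T_\phi$. It is surjective and $G$-equivariant. If $x_n\to\xi\in\partial F$ with $x_n\in F$, then $x_np\to Q(\xi)$ for all $p\in T_\phi$.*
2. *The action of $F$ on the dendrite $\widehat T_\phi$ is a minimal convergence action.*
3. *$Q(\xi)=Q(\eta)$ if and only if $\xi$ and $\eta$ belong to the same essential basins.*
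4. *$T_\phi$ is the only reduced limit pretree, up to a unique $F$-equivariant isomorphism. This isomorphism is $G$-equivariant.*
5. *The limit pretrees are exactly the pretrees $T_\phi^S$ obtained by replacing each point of $S$ with an interval, where $S\subset T_\phi$ is a countable $G$-invariant set of points with trivial $G$-stabilizer. Different sets $S$ give non-isomorphic $F$-pretrees. In particular there are continuum many limit pretrees.*

**Theorem B.** *If $\phi$ is atoroidal and $\mathcal G=\emptyset$, then $\widehat T_\phi$ is $G$-equivariantly homeomorphic to Field's dendrite for the ending lamination generated by negative powers of $\phi$.*

**Theorem C.** *Let $\mathcal G=\emptyset$ and let $\phi$ be the automorphism*
$$a\mapsto ab,\qquad b\mapsto bab,\qquad c\mapsto cad,\qquad d\mapsto dcad .$$
*No limit pretree of $\phi$ underlies an $\mathbb R$-tree on which $F$ acts isometrically.*

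Thus Problems 1 and 3 have positive answers and Problem 4 has a negative answer. Uniqueness in Problem 2 fails, but only through Denjoy blow-ups. Theorem C also shows that Theorem A(1) covers actions to which [LL1, CHL] do not apply.

We work from the axioms of a limit pretree. Section 3 recovers an invariant pseudometric from these axioms. Section 4 applies this repeatedly to the subtrees of diameter zero, and proves bounded backtracking at every level. The remaining sections deduce the theorems.

## 2. Expanding trees

### Real pretrees

A real pretree is a pretree whose closed intervals $[p,q]$ are isomorphic to compact real intervals. An *interval* will mean a nondegenerate closed interval. We use the following standard facts; see [Bo, §7] and [M1, §II.2].

Any three points have a median. A *direction* at $p$ is a maximal convex subset of $T\setminus\{p\}$. A *branch point* has at least three directions.

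A nonempty convex set $Z$ has closure $\overline Z=\{q:[z,q)\subset Z\text{ for some }z\in Z\}$. The interior of any interval of $\overline Z$ lies in $Z$. Every $q$ has a *projection* to $\overline Z$: the first point of $\overline Z$ on $[q,z]$, for any $z\in Z$.

The completion $\widehat T$ adds an end to each ray that lacks one. Its directions generate the *observers' topology*. If $T$ is a countable union of intervals and has no endpoints, then $\widehat T$ is a dendrite, in particular compact and metrizable, and $T$ is its set of cut points. Conversely, a nondegenerate dendrite is the completion of its pretree of cut points.

For $a\ne b$ in $T$, put
$$H(a|b)=\{q:a\in[q,b]\}.$$
This is the complement of the direction at $a$ containing $b$. Both it and its complement are convex. We use the same names for directions and for these sets in $T$ and in $\widehat T$. The set $H(a|b)$ is closed, and is a neighbourhood of each of its points other than $a$.

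An automorphism of $T$ is *elliptic* if it fixes a point and *loxodromic* otherwise. A loxodromic translates along an axis, which lies in every nonempty invariant convex set. Under iteration, every point of $\widehat T$ other than the repelling end of the axis converges to the attracting end.

### The axioms

For the purposes of induction, in Sections 2–5 we let $G$ be any group with a nonzero homomorphism $\chi$ to $\mathbb Z$ whose kernel $F$ is free of finite rank at least 2. We write $G_Z$ and $F_Z$ for setwise stabilizers, and $G_Z^+=G_Z\cap G^+$.

An *expanding $G$-tree* is a real pretree $T$, not a point, with a $G$-action satisfying:

* **(E1)** $F$ preserves no proper nonempty convex subset, and no nontrivial element of $F$ preserves a direction.
* **(E2)** Each $\gamma\in G^+$ fixes at most one point. If $\gamma$ preserves a direction $D$ at $p$, then $[p,q]\subsetneq[p,\gamma^mq]$ for some $q\in D$ and $m\ge1$.

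Condition (E1) says exactly that the $F$-action is minimal and rigid with trivial arc stabilizers. It has the following consequences.

* No $x\in F$ maps an interval properly into itself. Otherwise $x^2$ would fix a point of that interval and a direction there.
* $T$ has no endpoints and is the convex hull of every $F$-orbit. So, for $o\in T$ and a basis $(x_i)$, every interval is covered by finitely many translates of the $[o,x_io]$.
* A nontrivial subgroup of $F$ without loxodromics has a unique fixed point, because a product of nontrivial elliptics with different fixed points is loxodromic. A subgroup containing a loxodromic has a *minimal subtree*, the convex hull of its axes.
* Every direction contains a ray of the axis of some element of $F$, since $T$ is the convex hull of these axes.
* $T$ has a branch point. Otherwise $F$ would act freely on a line and be abelian, by Hölder's theorem.

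We use two results on actions of free groups.

**Index inequality** ([GL, Theorem III.2]; for pretrees, [M1, Appendix A]). *For an action satisfying (E1) on a nondegenerate real pretree, there are finitely many $F$-orbits of directions at branch points, and every point stabilizer has rank smaller than that of $F$.*

**Bounded backtracking** ([BFH, Lemma 3.1]; see also [LL1, §2]). *Let a finitely generated free group act freely and minimally on a simplicial tree, and minimally and isometrically with trivial arc stabilizers on an $\mathbb R$-tree. Let $c$ be an equivariant map from the first to the second that is linear on edges. Then there is $C$ such that $c([x,y])$ always lies in the $C$-neighbourhood of $[c(x),c(y)]$.*

**Nondegenerate limit pretrees are expanding trees.** In [M1], "$F$-expanding" means that every $\gamma\in G^+$ is of one of two kinds.

* It is loxodromic and shares its axis with no element of $F$.
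* It has a unique fixed point $p$, and one can choose $(p,q_i]$ in each $F_p$-orbit of directions at $p$ so that each $(p,q_i]$ is properly contained in an $F_p$-translate of some $\gamma(p,q_j]$.

In the second case there are finitely many such orbits. So, for some $m$, each $(p,q_i]$ is properly contained in an $F_p$-translate of $\gamma^m(p,q_i]$. If $\gamma D=D$, we may assume $q_i\in D$. The translating element then preserves $D$ and is trivial. This gives (E2).

For the rest of this section $T$ is an expanding tree. Every nontrivial element of $G$ fixes at most one point. Call a point *periodic* if an element of $G^+$ fixes it.

**Lemma 2.1.**

(a) *Branch points are periodic. Every direction at a periodic point is preserved by an element of $G^+$.*

(b) *Suppose $\gamma\in G^+$ preserves a direction $D$ at $p$. After replacing $\gamma$ by a power, there is $b\in D$ such that the points $\gamma^kb$, $k\in\mathbb Z$, are distinct and lie in order on a ray $[p,e)$. They converge to $p$ as $k\to-\infty$, and to $e\in\widehat T\setminus T$ as $k\to\infty$. Given $q\in D$, we may take $b\in(p,q)$. The points of $\widehat T$ converging to $e$ under $\gamma$ are exactly those of $D$.*

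*Proof.* (a) An element $g\in G^+$ permutes the finitely many $F$-orbits of directions at branch points. For such a direction $D$ we therefore have $g^nD=xD$ with $n\ge1$ and $x\in F$, and $x^{-1}g^n$ preserves $D$. At a periodic point with two directions, take a square.

(b) After passing to a power, $[p,b]\subsetneq[p,\gamma b]$ for some $b\in D$. The sequence $\gamma^kb$ is monotone and its two limits are fixed. By (E2), the backward limit is $p$ and the forward limit is outside $T$. For $q\in D$, the interval $(p,q)$ contains some $\gamma^jb$. Then $\gamma^kq\in H(\gamma^{j+k}b|p)$, and these sets shrink to $e$. The complement of $D$ is closed, invariant and misses $e$. ∎

In the situation of (b) we say that $\gamma$ *expands* $D$; so do its positive powers. A *sink* of $\gamma\in G^+$ is either such a point $e$ or, if $\gamma$ is loxodromic, the attracting end of its axis.

Call an interval *free* if its interior contains no branch point.

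**Lemma 2.2.** *Every free interval lies in a unique maximal one. The maximal free intervals are countable in number, pairwise disjoint and freely permuted by $G$. They contain no periodic points.*

*Proof.* An interior point of a free interval lies between two branch points $q,q'$ of a fixed $F$-orbit. Every free interval having that point in its interior lies in $[q,q']$. This gives existence and uniqueness of the maximal one, and countability.

Let $[a,b]$ be maximal. If $a$ were periodic, some $\gamma\in G^+$ would preserve the direction at $a$ containing $b$. It would preserve $[a,b]$ and fix $b$, contradicting (E2). So the endpoints are not branch points, and by maximality distinct maximal free intervals are disjoint.

If $g$ preserves $[a,b]$, then $g^2$ fixes two points. As $G$ is torsion-free, $g=1$. The last assertion follows. ∎

## 3. Invariant lengths

A *length* on a real pretree is a symmetric function $d\colon T\times T\to[0,\infty)$ with $d(p,r)=d(p,q)+d(q,r)$ whenever $q\in[p,r]$. It is a $0$-hyperbolic pseudometric. We call it *continuous* if it is continuous on every interval.

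An *eigenlength* is a nonzero continuous length for which there is $\lambda>1$ with
$$d(gp,gq)=\lambda^{\chi(g)}d(p,q)\qquad(g\in G).\tag{1}$$

The first lemma is a variant of Levitt's invariant measure theorem for non-nesting actions [Le]. We give a direct proof of the form we need.

**Lemma 3.1.** *An expanding tree has a nonzero $F$-invariant length.*

*Proof.* Consider finite disjoint unions of copies of intervals of $T$, up to cutting into finitely many subintervals and translating the pieces by $F$. They form a commutative monoid. Write $\alpha\le\beta$ if $\alpha$ is a summand of $\beta$. Let $\epsilon=\sum_i[o,x_io]$. Every interval is at most a multiple of $\epsilon$.

Tarski's theorem [Wa, Theorem 9.1] states that if $(n+1)\epsilon\not\le n\epsilon$ for all $n$, then the monoid has an additive map $\nu$ to $[0,\infty]$ with $\nu(\epsilon)=1$. In that case $d(p,q)=\nu([p,q])$ is the required length.

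Suppose instead that $(n+1)\epsilon\le n\epsilon$. Then $2n\epsilon\le n\epsilon$. Let $L$ be a disjoint union of intervals representing $n\epsilon$. There is then a finite family $\mathcal B$ of embeddings of open subintervals of $L$ into $L$, each given by an element of $F$, with two properties. The images are pairwise disjoint, and all but finitely many points lie in exactly two domains.

Let $\mathcal B_k$ consist of the $k$-fold compositions with nonempty domain. Their domains are open intervals, their images are pairwise disjoint, and all but finitely many points lie in exactly $2^k$ domains.

Let $P_k$ be the set of endpoints of $L$ and of the domains in $\mathcal B_1,\dots,\mathcal B_k$. A point of $P_{k+1}\setminus P_k$ is sent by a member of $\mathcal B_k$ to an endpoint of a domain in $\mathcal B$. Since images are disjoint, $|P_{k+1}|\le|P_k|+2|\mathcal B|$. We can therefore choose $k$ with $2^k>2|P_k|$.

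Call the components of $L\setminus P_k$ cells. There are fewer than $|P_k|$ of them. Each cell $J$ has $2^k$ disjoint images under $\mathcal B_k$, at most $|P_k|$ of which meet $P_k$. So two of them lie in one cell $J'$, and an element of $F$ maps $\overline J$ properly into $\overline{J'}$. Following $J\mapsto J'$ around a cycle gives an element of $F$ mapping an interval properly into itself, a contradiction. ∎

A *collapse* is a $G$-equivariant map $\pi\colon T\to Y$ to a nondegenerate $\mathbb R$-tree such that:

* $G$ acts on $Y$ by homotheties, and $F$ acts minimally and isometrically with trivial arc stabilizers;
* $\pi([p,q])=[\pi p,\pi q]\cap\pi(T)$ for all $p,q$.

**Lemma 3.2.** *Let $T$ be a reduced expanding tree, and let $Z$ be a fibre of a collapse with more than one point.*

(a) *The projection to $\overline Z$ of any point outside $Z$ is fixed by an element of $G_Z^+$.*

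(b) *We have $2\le\operatorname{rank}F_Z<\operatorname{rank}F$. The group $F_Z$ has a minimal subtree $M$ with $M\subset Z\subset\overline M$, and $M$ is a reduced expanding $G_Z$-tree.*

*Proof.* Write $Z=\pi^{-1}(v)$. This set is convex, and its translates are equal or disjoint. It contains a branch point $p$, which is fixed by some $\gamma_0\in G^+$. Necessarily $\gamma_0\in G_Z$.

(a) Say that two points outside $Z$ are in the same *component* if the interval between them misses $Z$. Equivalently, their images lie in the same direction at $v$. By the index inequality for $Y$, the group $F_Z=F_v$ has smaller rank than $F$ and has finitely many orbits of components. Since $\gamma_0$ permutes these orbits, each component is preserved by an element of $G_Z^+$. All points of a component have the same projection to $\overline Z$, which proves (a).

(b) If $F_Z$ contains a loxodromic, let $M\subset Z$ be its minimal subtree. Otherwise $G_Z$ fixes a point. Indeed, if $F_Z\neq1$ it fixes the unique fixed point of $F_Z$, and if $F_Z=1$ it is cyclic and fixes the unique fixed point of $\gamma_0$. In this case let $M$ be the projection of that point to $\overline Z$. In both cases $M$ is $G_Z$-invariant.

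Suppose $r\in Z\setminus\overline M$. Let $m$ be its projection to $\overline M$, and let $D$ be the direction at $m$ containing $r$. Then $D$ misses $\overline M$ and $(m,r]\subset Z$. So every $q\in D$ has its projection to $\overline Z$ in $D$. If $q\notin Z$, then by (a) an element of $G_Z^+$ fixes this projection. It then also fixes $m$, contradicting (E2). Hence $D\subset Z$.

But $D$ contains a ray of the axis of some $x\in F$. Then $xZ$ meets $Z$, so $x\in F_Z$ and its axis lies in $M$. This contradicts $D\cap M=\emptyset$.

Thus $Z\subset\overline M$. In particular $M$ is not a point, and $F_Z$ contains a loxodromic. If $F_Z=\langle x\rangle$, then $\gamma_0^2$ would commute with $x$ and fix both $p$ and $xp\neq p$. So the rank is at least 2.

Axioms (E1) and (E2) pass to $M$, using Lemma 2.1(b). Every interval of $M$ contains a branch point of $T$, hence a point fixed by an element of $G_Z^+$. By Lemma 2.2, $M$ is reduced. ∎

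**Lemma 3.3.** *Let $\Gamma\le G$ preserve a nondegenerate convex subset $M$ of an expanding tree. Suppose each point of $\overline M\setminus M$ is fixed by an element of $\Gamma\cap G^+$. Then every $\Gamma$-eigenlength on $M$ extends to one on $\overline M$.*

*Proof.* Let $a\in\overline M\setminus M$. Some $\gamma\in\Gamma\cap G^+$ expands the direction at $a$ containing $M$. Take $b\in M$ as in Lemma 2.1(b). The total length of $(a,b]$ is
$$\sum_{k\ge0}\lambda^{-k\chi(\gamma)}\,d(\gamma^{-1}b,b)<\infty .$$
So $d$ extends continuously, by taking suprema over subintervals contained in $M$. ∎

**Proposition 3.4.** *Every reduced expanding tree has an eigenlength. The map to the metric quotient of an eigenlength is a collapse with closed fibres.*

*Proof.* We induct on the rank of $F$. The first step is a fixed point argument in the manner of Paulin [Pa].

The $F$-invariant lengths with $\sum_i d(o,x_io)=1$ form a closed convex subset of $\mathbb R^{T\times T}$. Every interval is covered by finitely many translates of the $[o,x_io]$. So this subset is compact, and every nonzero invariant length has a multiple in it. It is nonempty by Lemma 3.1. A generator of $G/F$ acts on it continuously, by pullback and rescaling. The Schauder–Tychonoff theorem gives a length $d$ in it satisfying (1) for some $\lambda>0$.

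*Case 1: $d$ is continuous.* The metric quotient $Y$ is an $\mathbb R$-tree. The map $\pi\colon T\to Y$ has closed fibres and sends intervals onto geodesics. The $F$-action on $Y$ is minimal, since preimages of convex sets are convex. An element fixing two points of $Y$ preserves two disjoint closed fibres. It fixes the projection of each to the other, so it is trivial. Thus $\pi$ is a collapse. This also proves the second assertion.

By the index inequality, some direction at a branch point $v\in Y$ is preserved by some $\gamma\in G^+$. The preimage of this direction is a direction $D$ at a point $a\in\pi^{-1}(v)$. We may assume that $\gamma$ expands $D$. With $b$ as in Lemma 2.1(b), we have $d(a,b)>0$ and
$$\lambda^{-k\chi(\gamma)}d(a,b)=d(a,\gamma^{-k}b)\longrightarrow0.$$
Hence $\lambda>1$.

*Case 2: $d$ is not continuous.* For a direction $D$ at $a$, put $m(D)=\inf_{q\in D}d(a,q)$. Some direction $D_0$ has $m(D_0)>0$.

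Say that $D$ *cuts* $[p,q]$ if it contains exactly one of $p,q$. The sum of $m(D)$ over the directions cutting $[p,q]$ is at most $d(p,q)$. Every direction has an $F$-translate cutting some $[o,x_io]$, so $m\le1$. Since $m(gD_0)=\lambda^{\chi(g)}m(D_0)$, it follows that $\lambda=1$.

Therefore the number $n(p,q)$ of directions in the orbit $GD_0$ that cut $[p,q]$ is finite. This is a $G$-invariant length. Distinct directions induce distinct cuts of $[p,q]$, so $n(p,\cdot)$ takes every integer value from $0$ to $n(p,q)$ on $[p,q]$. The metric quotient of $n$ is thus the vertex set of a simplicial tree, on which $F$ acts minimally. An element of $F$ preserving an edge preserves the corresponding direction, so it is trivial. We obtain a collapse for which each interval meets only finitely many fibres.

Choose a fibre $Z$ with more than one point, and let $M$ be as in Lemma 3.2. By induction, $M$ has a $G_Z$-eigenlength $d_1$, with ratio $\lambda_1>1$. (In rank 2, Lemma 3.2 shows that Case 2 cannot occur.)

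Since $T$ has no endpoints, each point of $\overline M\setminus M$ is the projection of a point outside $\overline M=\overline Z$. Lemmas 3.2(a) and 3.3 therefore extend $d_1$ to $\overline Z$. Writing $\operatorname{pr}$ for projection to $\overline Z$, put
$$d'(p,q)=\sum_{gG_Z\in G/G_Z}\lambda_1^{\chi(g)}\,d_1\big(\operatorname{pr}(g^{-1}p),\operatorname{pr}(g^{-1}q)\big).$$
Each term is a continuous length, is independent of the coset representative, and vanishes unless $[p,q]$ meets $gZ$. So the sum is finite on each interval, and $d'$ is an eigenlength. ∎

## 4. Every interval separates the boundary

In Sections 4 and 5, $T$ is a reduced expanding tree and $X$ is a Cayley tree of $F$.

For $a\neq b$ and $p$ in $T$, let $\Lambda(a|b)\subset\partial F$ be the set of accumulation points of
$$\{x\in F:xp\in H(a|b)\}.$$
This does not depend on $p$. Indeed, any $p'$ lies in some $[yp,zp]$ with $y,z\in F$. If $xp'\in H(a|b)$, then $xyp$ or $xzp$ lies in $H(a|b)$, because the complement is convex. Right multiplication by $y$ or $z$ does not change limits in $\partial F$.

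It follows that $\Lambda(ga|gb)=g\Lambda(a|b)$ for all $g\in G$. Call $[a,b]$ *separating* if $\Lambda(a|b)\cap\Lambda(b|a)=\emptyset$. This property is $G$-invariant and passes to larger intervals.

A *node* is a closed convex set $N\subset T$ satisfying:

* **(N1)** The $G$-translates of $N$ are equal or disjoint.
* **(N2)** $F_N$ has finite rank at least 2. It has a minimal subtree $M$, which is a reduced expanding $G_N$-tree, and $N=\overline M$.
* **(N3)** If $q\notin N$ has projection $a$ to $N$, then $a$ is periodic and $[a,q]$ is separating.

The whole tree $T$ is a node.

For each node $N$, fix a $G_N$-eigenlength $d$ on $M$, with ratio $\lambda$. Each point of $N\setminus M$ is the projection of a point outside $N$. By (N3) and (N1), it is fixed by an element of $G_N^+$. So $d$ extends to $N$ by Lemma 3.3.

Let $(Y,d)$ be the metric quotient of $N$. Let $u\colon T\to Y$ be projection to $N$ followed by the quotient map. Then $u$ is $G_N$-equivariant and sends intervals onto geodesics. Fix a point $p\in M$ that is fixed by some $s\in G_N^+$, and define
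$$U\colon F\to Y,\qquad U(x)=u(xp).$$

Although only $F_N$ acts on $Y$, this map has bounded backtracking on all of $F$. This is the main estimate of the paper.

**Lemma 4.1.** *There is $C$ such that $U(z)$ lies within $C$ of $[U(x),U(y)]$ whenever $x,y,z\in F$ and $z\in[x,y]$ in $X$.*

*Proof.* Put $A=F_N$, $\psi(x)=sxs^{-1}$ and $\mu=\lambda^{\chi(s)}>1$. Then $\psi(A)=A$ and $U(\psi x)=sU(x)$.

Let $\rho\colon X\to X_A$ be the nearest point projection to the minimal subtree of $A$ in $X$. Let $c$ be an $A$-equivariant map from $X_A$ to $u(M)$, linear on edges, and put $V=c\circ\rho$. The map $c$ has bounded backtracking and $\rho$ preserves betweenness, so $V$ has bounded backtracking. It therefore suffices to bound the function
$$\Delta(x)=d(U(x),V(x)),$$
which is invariant under left multiplication by $A$.

The automorphism $\psi$ is a quasi-isometry of $F$ preserving $A$, and $A$ is at finite Hausdorff distance from $X_A$. By stability of quasigeodesics, $\rho(\psi x)$ is uniformly close to $\psi(\rho x)$. Choose $h\in A$ uniformly close to $\rho(x)$. Then $V(x)$ is uniformly close to $hu(p)$, and $V(\psi x)$ is uniformly close to $\psi(h)u(p)=shu(p)$. Hence $d(V(\psi x),sV(x))\le C_1$ for a constant $C_1$, and
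$$\Delta(\psi x)\ge\mu\Delta(x)-C_1 .$$
If $\Delta(x)>C_1/(\mu-1)$, this forces $\Delta(\psi^kx)\to\infty$. So it is enough to show that, for each $x$, the sequence $\Delta(\psi^kx)$ has a bounded subsequence.

If $xp\in N$, then $x\in A$ by (N1), and the sequence is constant.

Otherwise let $a$ be the projection of $xp$ to $N$. By (N3) and Lemma 2.1, some $\gamma\in G^+$ expands the direction at $a$ containing $xp$. By (N1), $\gamma\in G_N$. After passing to a power, $\chi(\gamma)=m\chi(s)$ for some integer $m\ge1$. Write $\gamma^k=h_ks^{mk}$ with $h_k\in A$, and put $x_k=h_k\psi^{mk}(x)$. Choose $b\in(a,xp)$ as in Lemma 2.1(b). For all $k\ge0$,
$$x_kp=\gamma^k(xp)\in H(b|a).$$

In particular $U(x_k)=u(a)$, and every accumulation point of $(x_k)$ in $\partial F$ lies in $\Lambda(b|a)$. On the other hand $Ap\subset N\subset H(a|b)$, so $\partial A\subset\Lambda(a|b)$. By (N3), $[a,b]$ is separating, so $(x_k)$ does not accumulate on $\partial A$. Thus $\rho(x_k)$ takes finitely many values, and $\Delta(\psi^{mk}x)=\Delta(x_k)$ is bounded. ∎

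**Lemma 4.2.** *If $a,b\in N$ and $d(a,b)>0$, then $[a,b]$ is separating.*

*Proof.* After applying a power of $s$, we may assume $d(a,b)>2C$. The sets $u(H(a|b))$ and $u(H(b|a))$ are convex and at distance $d(a,b)$ from each other.

Consider the convex hulls in $X$ of $\{x:xp\in H(a|b)\}$ and $\{x:xp\in H(b|a)\}$. By Lemma 4.1, $U$ maps their vertices into the $C$-neighbourhoods of these two convex sets. So the hulls are disjoint subtrees of $X$, and they have no common end. ∎

**Lemma 4.3.** *Every fibre $Z$ of $u|_N$ with more than one point is a node, and $\operatorname{rank}F_Z<\operatorname{rank}F_N$.*

*Proof.* Property (N1) is inherited from $N$, since $G_N$ permutes the fibres. The set $Z$ is the closure of $Z\cap M$, which is a nondegenerate fibre of a collapse of $M$. Lemma 3.2(b) gives (N2) and the inequality of ranks.

For (N3), let $q\notin Z$ have projection $a$ to $Z$. If $[a,q]\cap N=\{a\}$, apply (N3) for $N$. Otherwise $[a,q]\cap N$ is an interval of positive length, so $[a,q]$ is separating by Lemma 4.2. In this case $a$ is interior to an interval of $N$, so $a\in M$. It is the projection to $Z\cap M$ of a point of $M\setminus Z$, and is periodic by Lemma 3.2(a). ∎

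**Proposition 4.4.** *Every convex set $R\subset T$ with more than one point lies in a node whose map $u$ is nonconstant on $R$. Consequently every interval of $T$ is separating.*

*Proof.* Among the nodes $N$ containing $R$, choose one with $F_N$ of least rank. By Lemma 4.3, $u$ is nonconstant on $R$. If $R$ is an interval, Lemma 4.2 applies. ∎

## 5. The boundary map

**Theorem 5.1.** *Statements (1) and (2) of Theorem A hold for every reduced expanding tree.*

*Proof.* *Existence.* Suppose $x_n\to\xi$ and $y_n\to\xi$, and suppose $x_np\to v$ and $y_nq\to w$ in $\widehat T$, where $p,q\in T$. If $v\ne w$, choose distinct $a,b\in(v,w)$ in that order. Then $\xi\in\Lambda(a|b)\cap\Lambda(b|a)$, contradicting Proposition 4.4.

By compactness, $Q(\xi)=\lim x_np$ therefore exists and depends only on $\xi$. A diagonal argument shows that $Q$ is continuous. The identity $(gx_ng^{-1})(gp)=g(x_np)$ gives $G$-equivariance.

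*Surjectivity.* For $x\in F\setminus\{1\}$ write $x^\pm=\lim x^{\pm k}\in\partial F$. If $x$ is loxodromic, then $Q(x^\pm)$ are the ends of its axis. So the compact image of $Q$ meets every direction. It remains to see that every nonempty basic open set $D_1\cap\dots\cap D_k$ contains a direction.

Such a set contains an interval, whose interior contains infinitely many branch points. At each of them choose a direction missing the interval. These directions are pairwise disjoint. So one of them contains none of the base points of the $D_i$, and it lies in every $D_i$.

*Convergence.* Any sequence of distinct elements of $F$ has a subsequence converging to a point $\xi$ uniformly on compact subsets of $\partial F\setminus\{\eta\}$, for some $\eta$. A compact subset of $\widehat T\setminus\{Q\eta\}$ has compact preimage missing $\eta$, so on it the subsequence converges uniformly to $Q\xi$. Minimality of the action is inherited from $\partial F$.

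*Uniqueness.* A continuous $F$-equivariant map $Q'$ is nonconstant, by minimality. Fix a loxodromic $x\in F$, and choose $\xi\ne x^-$ with $Q'\xi\ne Q(x^-)$. Then $Q'(x^+)=\lim x^kQ'\xi=Q(x^+)$. The orbit of $x^+$ is dense, so $Q'=Q$. ∎

The construction shows that
$$Q(\partial K)\subset\{p\}\quad\text{if a finitely generated $K\le F$ fixes }p\in T.\tag{2}$$

**Lemma 5.2.** *A sink has exactly one preimage under $Q$.*

*Proof.* Let $e$ be a sink of $\gamma$, and let $b,\gamma b,\gamma^2b,\dots$ lie in order on $R=[b,e)$. Take a node $N\supset R$ as in Proposition 4.4, with its associated $d,u,p,U$ and $C$. By (N1), $\gamma\in G_N$. Since $d$ does not vanish on $R$, we get $d(b,\gamma^kb)\to\infty$.

Suppose $Q\xi=Q\eta=e$ with $\xi\ne\eta$. Take a vertex $z$ of the line $(\xi,\eta)\subset X$, and vertices $x_n\to\xi$ and $y_n\to\eta$ on that line. For each $k\ge1$, both $x_np$ and $y_np$ eventually lie in $H(\gamma^kb|b)$. By Lemma 4.1, $U(z)$ is within $C$ of $u(H(\gamma^kb|b))$. Hence $d(u(b),U(z))\ge d(b,\gamma^kb)-C$ for every $k$, which is impossible. ∎

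**Theorem 5.3.**

(a) *If $\omega$ is an essential attractor of $\gamma$, then $Q\omega$ is a sink of a positive power of $\gamma$.*

(b) *$Q\xi=Q\eta$ if and only if $\xi$ and $\eta$ belong to the same essential basins.*

*Proof.* (a) Finitely many $F$-translates of $B=B(\gamma,\omega)$ cover $\partial F$, so $Q(B)$ is infinite. For $\zeta\in B$ we have $\gamma^kQ\zeta\to Q\omega$. If $\gamma$ is loxodromic, choose $Q\zeta$ different from its repelling end, and the claim follows.

Otherwise $\gamma$ fixes a point $p$. Choose $\zeta\in B$ with $Q\zeta\ne p$, and let $D$ be the direction at $p$ containing $Q\zeta$. If a power of $\gamma$ preserves $D$, apply Lemma 2.1(b).

Suppose, for a contradiction, that the directions $\gamma^kD$ are distinct. Choose $\delta\in G^+$ expanding $D$, with sink $e$ and with $\chi(\delta)=m\chi(\gamma)$ for some integer $m\geq 1$. Write $\gamma^{mk}=h_k\delta^k$. The elements $h_k\in F_p$ are distinct, because $h_kD=\gamma^{mk}D$.

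By Lemma 5.2, $\delta^k\zeta$ converges to the point $Q^{-1}(e)$, which lies outside $\partial F_p$ by (2). Along a subsequence, $h_k\to\alpha$ and $h_k^{-1}\to\beta$, with $\alpha,\beta\in\partial F_p$. Then $h_k\to\alpha$ uniformly on compact subsets of $\partial F\setminus\{\beta\}$. So
$$\omega=\lim h_k\delta^k\zeta=\alpha\in\partial F_p .$$
As $F_p$ is finitely generated, this contradicts essentiality.

(b) Let $\omega$ be an essential attractor of $\gamma$. By (a) and Lemma 5.2, $Q^{-1}(Q\omega)=\{\omega\}$. By compactness, $\xi\in B(\gamma,\omega)$ if and only if $\gamma^kQ\xi\to Q\omega$. This condition depends only on $Q\xi$.

Conversely, suppose $Q\xi\ne Q\eta$. Choose a branch point in $(Q\xi,Q\eta)$, and let $D$ be the direction there containing $Q\xi$. Let $\gamma\in G^+$ expand $D$, with sink $e$, and put $\omega=Q^{-1}(e)$. Lemmas 2.1(b) and 5.2 give $B(\gamma,\omega)=Q^{-1}(D)$. This open set contains $\omega$ and $\xi$ but not $\eta$. The attractor $\omega$ is essential by (2), since $e\notin T$. ∎

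**Corollary 5.4.** *Two reduced expanding $G$-trees in which the same elements of $F$ are elliptic are $G$-equivariantly isomorphic. There is only one $F$-equivariant isomorphism between them.*

*Proof.* They have the same essential basins, so their boundary maps $Q,Q'$ have the same fibres. This gives a $G$-equivariant homeomorphism of the completions. It preserves cut points and separation, so it restricts to a pretree isomorphism.

Any $F$-equivariant isomorphism extends to a homeomorphism $j$ of the completions. Theorem 5.1 gives $jQ=Q'$, which determines $j$. ∎

## 6. Proof of Theorem A

We first check that $T_\phi$ is reduced. It is built in [M1] from minimal $\mathbb R$-trees with expanding homotheties, by repeatedly blowing up points to such trees.

In each of these trees the free intervals have bounded length, since each lies in a translate of one of finitely many intervals joining branch points. The expanding homothety then shows that there are no free intervals.

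Blowing up preserves this property. An interval either has its interior in one inserted tree, or maps onto an interval of the previous pretree. In the latter case, an interior branch point of the image lifts, as a median, to a branch point.

Parts (1)–(4) now follow from Theorems 5.1 and 5.3 and Corollary 5.4. It remains to prove (5).

**Every limit pretree is a blow-up.** Let $T$ be a limit pretree, and collapse each maximal free interval to a point. By Lemma 2.2 these intervals are disjoint, so the quotient $T_0$ is a real pretree. It is nondegenerate, reduced and $F$-minimal.

The collapsed intervals are permuted freely. So each nontrivial element of $G$ has the same fixed points in $T$ and in $T_0$, with the same directions at them. Thus $T_0$ is an expanding tree with the same elliptic elements, and $T_0\cong T_\phi$ by Corollary 5.4.

The collapsed intervals contain no branch points. Their images form a countable invariant set $S$ of points with trivial $G$-stabilizer, and $T\cong T_\phi^S$.

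**Every blow-up is a limit pretree.** Let $S$ be as in (5). Its points have exactly two directions, by Lemma 2.1(a). Following Denjoy's construction, replace one point in each $G$-orbit with an interval, attach one direction to each end, and extend by the free action. Inserting countably many intervals into an interval gives an interval, so $T_\phi^S$ is a real pretree.

A nonempty $F$-invariant convex subset maps onto $T_\phi$, and by convexity contains all inserted intervals. So the action is minimal. Fixed points of nontrivial elements, and the directions at them, are unchanged. This gives (E1) and the correct elliptic elements.

The proper inclusions in the definition of "$F$-expanding" persist for any lifts of the points $q_i$. Axes map onto axes, so two elements sharing an axis in $T_\phi^S$ would share one in $T_\phi$. Hence $T_\phi^S$ is a limit pretree.

**The blow-ups are distinct.** The inserted intervals are exactly the maximal free intervals. So an $F$-equivariant isomorphism $T_\phi^S\to T_\phi^{S'}$ descends to an automorphism of $T_\phi$ taking $S$ to $S'$. By (4) this is the identity, and $S=S'$.

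Finally, $T_\phi$ has the cardinality of the continuum, and only countably many of its points have nontrivial $G$-stabilizer. So there are continuum many sets $S$. ∎

## 7. Proof of Theorem B

Let $\phi$ be atoroidal, so that $G$ is hyperbolic [Br]. Let $\mathcal L$ be the set of pairs of distinct points of $\partial F$ of the form $\lim(h_n^-,h_n^+)$, where $h_n$ is conjugate to $\phi^{-k_n}(h)$, the element $h\neq1$ is fixed, and $k_n\to\infty$. This is Mitra's ending lamination for one end of $\mathbb Z$. It is $G$-invariant.

Let $P\colon\partial F\to E$ be the quotient by the equivalence relation that $\mathcal L$ generates. We use four known facts.

* $E$ is a dendrite [Fi, Theorem A]. This is *Field's dendrite*.
* The Cannon–Thurston map $\partial F\to\partial G$ identifies the pairs in $\mathcal L$ [Mi]. Hence $P(x^+)\ne P(x^-)$ for $x\in F\setminus\{1\}$.
* Every automorphism of $F$ has a positive power under which every point of $\partial F$ converges to a fixed point [LL2].
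* If an automorphism fixes no nontrivial element of $F$, each of its fixed points in $\partial F$ is attracting or repelling [GJLL, Proposition 1.1]. That is, the point uniformly attracts a neighbourhood under the automorphism or under its inverse.

Let $T$ be the real pretree of cut points of $E$. We show that it is a reduced expanding tree on which $F$ acts freely. The action of $F$ on $T_\phi$ is also free [M1, Corollary III.5], so Corollary 5.4 then gives $E=\widehat T\cong\widehat T_\phi$.

We use the following observation.

$(*)$ *If all but countably many points of $E$ converge to $r$ under a homeomorphism $g$, then $g$ fixes no cut point $p\ne r$.*

Indeed, $H(p|r)$ would be an uncountable closed invariant set missing $r$.

**(E1).** Applying $(*)$ to $x$ and $x^{-1}$, with $r=P(x^\pm)$, shows that $F$ acts freely on $T$. Every $F$-orbit is dense in $E$, so it meets every direction. Its convex hull therefore contains $T$.

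**Reducedness.** The interior of a free interval would be an open subset of $E$ containing no endpoint of $E$. But the endpoints form a nonempty invariant set, so they are dense.

**(E2).** Let $\gamma\in G^+$. Choose a positive power $\delta$ of $\gamma$ such that every point of $\partial F$ converges under $\delta^{-1}$. By atoroidality, each fixed point of $\delta$ is attracting or repelling. The attracting ones are isolated among fixed points, so they are countable in number. Every other point converges under $\delta^{-1}$ to a repelling fixed point.

Given distinct repelling fixed points $\omega,\omega'$, choose $h\in F$ with $h^-$ near $\omega$ and $h^+$ near $\omega'$. The elements $\delta^{-k}h\delta^k$ show that $(\omega,\omega')\in\mathcal L$. So all repelling fixed points have the same image $r\in E$, and all but countably many points of $E$ converge to $r$ under $\delta^{-1}$. By $(*)$, $\gamma$ can fix no point of $T$ other than $r$.

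Suppose $r\in T$ and $\gamma$ preserves a direction $D$ at $r$. Fix $q_0\in D\cap T$. Choose $q\neq r$ in the interval $[r,q_0]\cap\delta^{-1}[r,q_0]$ with $\delta^{-k}q\to r$. If $\delta q\in[r,q]$, then $\delta^{-k}q\in H(q|r)$ for all $k\ge0$, a contradiction. So $[r,q]\subsetneq[r,\delta q]$. ∎

## 8. Proof of Theorem C

The example has two nested exponential strata with equal growth rates. By [M2], this obstructs metrics for which $f$ is a homothety. We make no metric assumption on $f$.

The map $\phi$ is surjective, hence an automorphism. For each letter $x\in\{a,b,c,d\}$, the words $\phi^n(x)$ converge to a positive infinite word $\omega_x$. The words $\phi^n(x^{-1})$ converge to a negative infinite word $\omega_{x^{-1}}$. In particular $\omega_{x^{-1}}\ne\omega_y$ for all letters $x,y$.

**These points are essential attractors of $t$.** The map $\phi$ at least doubles the lengths of positive words and of negative words. By bounded cancellation [Co], there is $C$ such that the image of a subword of a reduced word loses at most $C$ letters at each end on reduction. So a word sharing a prefix of length $L>C$ with $\omega_{x^{\pm1}}$ has an image sharing a prefix of length at least $2L-C$. Thus each $\omega_{x^{\pm1}}$ is an attractor.

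Similarly, suppose the axis of $h$ in the Cayley tree contains a positive subword of length greater than $2C$. Then the axis of $\phi^n(h)$ contains one of length at least $2^n$. Either the cyclic length of $\phi^n(h)$ is at least $2^n$ for all $n$, or some $\phi^n(h)$ is conjugate to a positive word. In both cases $h$ grows exponentially.

If $\omega_{x^{\pm1}}\in\partial K$ with $K$ finitely generated, a tail of this word lies in the minimal subtree of $K$ in the Cayley tree. Every segment of that subtree lies on the axis of an element of $K$. So $K$ contains an exponentially growing element. This proves essentiality.

**Positive words give intervals.** By Theorem 5.3(a) and Lemma 5.2, $Q\omega_{x^{-1}}$ and $Q\omega_y$ are distinct sinks of a power of $t$. So $t$ is not loxodromic. It fixes a point $p\in T_\phi$, and by Lemma 2.1(b) these sinks lie in different directions at $p$. Moreover
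$$t^n(x^{\pm1}p)=\phi^n(x^{\pm1})p\longrightarrow Q\omega_{x^{\pm1}} .$$
Hence $x^{-1}p$ and $yp$ lie in different directions at $p$, for all letters $x,y$. It follows that for each positive word $x_1\cdots x_k$, the points
$$p,\ x_1p,\ x_1x_2p,\ \dots,\ x_1\cdots x_kp$$
are distinct and lie in order on an interval. By Theorem A(5) the same is true in every limit pretree, because the orbit of $p$ is never blown up.

**Counting.** Let $\ell$ be an $F$-invariant length on a limit pretree, and put $\ell_n(q,r)=\ell(t^{-n}q,t^{-n}r)$. This is also an $F$-invariant length. For each letter $x$,
$$\ell(p,xp)=\ell_n(p,\phi^n(x)p)=\sum_{y}|\phi^n(x)|_y\;\ell_n(p,yp),\tag{3}$$
where $|w|_y$ counts the occurrences of the letter $y$ in $w$.

Let $v_n,w_n\in\mathbb N^2$ count the letters $a,b$ in $\phi^n(a)$ and $\phi^n(c)$ respectively. Then
$$v_n=\begin{pmatrix}1&1\\1&2\end{pmatrix}^n\begin{pmatrix}1\\0\end{pmatrix}.$$
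For $n\ge1$, both coordinates of $v_n$ are comparable to $\big((3+\sqrt5)/2\big)^n$.

The word $\phi^j(c)$ contains $\|v_j\|_1$ letters from $\{c,d\}$, and each produces one new letter $a$ under $\phi$. So, for a constant $\varepsilon>0$, we have coordinatewise
$$w_n=\sum_{j=0}^{n-1}\|v_j\|_1\,v_{n-1-j}\ \ge\ \varepsilon(n-1)\,v_n .$$
By (3), $\ell(p,cp)\ge\varepsilon(n-1)\,\ell(p,ap)$ for every $n$. Thus $\ell(p,ap)=0$, although $ap\ne p$. So $\ell$ is not a metric. ∎
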